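\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\leq=\leqslant
\let\geq=\geqslant

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{PKS}[Theorem]{Positive Keisler-Shelah Isomorphism Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Positive equivalence via homomorphically equivalent ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moraschini, Wannenburg, and Yamamoto proved, assuming the generalized continuum hypothesis, that positively equivalent structures are exactly those with isomorphic prime powers of ultrapowers. We give a short proof in ZFC. It shows that such structures have \emph{homomorphically equivalent} ultrapowers, and the only theorem of model theory that it quotes is \L o\'s's.
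\end{abstract}

\maketitle

\section{Introduction}

A formula is called \emph{positive} when it is obtained from atomic formulas and $\bot$ by means of $\land$, $\lor$, and $\exists$. A \emph{homomorphism} is a map between structures that preserves atomic formulas and, therefore, all positive ones. Two structures $M$ and $N$ are \emph{positively equivalent} when they satisfy the same positive sentences, and \emph{homomorphically equivalent} when there are homomorphisms
\[
f \colon M \to N \quad \text{and} \quad g \colon N \to M.
\]

Keisler \cite{Ke61} characterized elementary equivalence by the existence of isomorphic ultrapowers, assuming the generalized continuum hypothesis (GCH), and Shelah \cite{She71} obtained the same characterization in ZFC. Moraschini, Wannenburg, and Yamamoto introduced \emph{prime powers} in order to do the same for positive equivalence. Their main theorem says that, under GCH, positive equivalence amounts to having isomorphic prime powers of ultrapowers \cite[Thm.\ 3.2]{MWY}. They leave open whether GCH is needed.

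The proof in \cite{MWY} first uses saturated ultrapowers and the theory of positively existentially closed models \cite{BYP07,PY18} to replace the two structures by elementarily equivalent direct limits. It then applies the Keisler-Shelah Theorem to these limits, and finally represents ultraproducts of direct limits as prime products.

We give a proof that needs none of these tools, nor GCH (Theorem \ref{Thm : main}). It has two steps. Positively equivalent structures have homomorphically equivalent ultrapowers (Theorem \ref{Thm : ultrapowers}), and homomorphically equivalent structures have isomorphic prime powers (Proposition \ref{Prop : zigzag}). Apart from \L o\'s's Theorem and the existence of ultrafilters, everything that we use is proved below. The result implies the GCH-free characterization by prime \emph{products} of ultrapowers in \cite[Thm.\ 3.10]{MWY}. The supplementary clause of that theorem, on positively saturated structures, is an intermediate step that we bypass and do not reprove.

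Several ideas are borrowed. The second step is the usual interleaving of two chains, which \cite[Prop.\ 3.18]{MWY} applies to a structure and an existentially closed model. The first step follows Shelah \cite{She71} (see also \cite{Ku72}) in drawing the values of the desired maps, by transfinite recursion, from an independent family of functions due to Engelking and Kar\l owicz \cite{EK65}. It also uses a one-sided form of the Ehrenfeucht-Fra\"iss\'e game \cite{Eh61}. Strategies for finite games were applied coordinatewise to reduced products by Kennedy and Shelah \cite{KS02}, under a two-cardinal hypothesis. What shortens Shelah's method here is that our recursion involves no filters and no formulas (Proposition \ref{Prop : generic}). The ultrafilter is chosen in a single step at the end.

\section{Prime powers}

All structures are nonempty and share a language of arbitrary size. Equalities count as atomic formulas. We begin by recalling the construction of \cite[Sec.\ 2]{MWY}, in the case of powers.

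Let $X$ be a \emph{wellfounded forest}, that is, a poset in which every set ${\downarrow}x \coloneqq \{ y \in X \mid y \leq x \}$ is well ordered. Let $F$ be a prime filter of the lattice of upward closed subsets of $X$. In particular, $X \in F$ and $\emptyset \notin F$. Lastly, let $M$ be a structure with endomorphisms $f_{xy}$, for $x \leq y$ in $X$, such that $f_{xx}$ is the identity and $f_{xz} = f_{yz} \circ f_{xy}$ whenever $x \leq y \leq z$. We denote by $S_F$ the set of maps $a \colon V_a \to M$ such that $V_a \in F$ and
\[
a(y) = f_{xy}(a(x)) \text{ whenever } x \in V_a \text{ and } x \leq y.
\]
Given a formula $\varphi$ and $a_1, \dots, a_n \in S_F$, we write
\[
\llbracket \varphi(a_1, \dots, a_n) \rrbracket \coloneqq \{ x \in V_{a_1} \cap \dots \cap V_{a_n} \mid M \vDash \varphi(a_1(x), \dots, a_n(x)) \}.
\]

\begin{Definition}
The \emph{prime power} $M^X/F$ is obtained from $S_F$ by identifying $a$ and $b$ when $\llbracket a = b \rrbracket \in F$. Operations are computed pointwise on the common domain of their arguments, and a basic relation $R$ holds of the classes $a_1/F, \dots, a_n/F$ when $\llbracket R(a_1, \dots, a_n) \rrbracket \in F$.
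\end{Definition}

Since terms are evaluated pointwise, every atomic formula $\varphi$ satisfies
\begin{equation}\label{Eq : atomic}
M^X/F \vDash \varphi(a_1/F, \dots, a_n/F) \iff \llbracket \varphi(a_1, \dots, a_n) \rrbracket \in F.
\end{equation}

The next fact is part of \cite[Thm.\ 2.10]{MWY}. We include a direct proof.

\begin{Proposition}\label{Prop : preservation}
Every structure is positively equivalent to each of its prime powers.
\end{Proposition}

\begin{proof}
Consider a prime power $M^X/F$ and let $r(x)$ be the least element of ${\downarrow}x$. As $x \leq y$ implies $r(x) = r(y)$, for each $m \in M$ the rule $\hat{m}(x) \coloneqq f_{r(x)x}(m)$ defines a member of $S_F$ with domain $X$. By Condition (\ref{Eq : atomic}), the map $m \mapsto \hat{m}/F$ is a homomorphism. Hence the positive sentences true in $M$ are true in $M^X/F$.

Conversely, a positive sentence is equivalent to a finite disjunction of sentences $\exists \vec{v}\, \theta$, where $\theta$ is a conjunction of atomic formulas. If $\theta$ holds of $a_1/F, \dots, a_n/F$, then $\llbracket \theta(a_1, \dots, a_n) \rrbracket \in F$ by Condition (\ref{Eq : atomic}). This set is therefore nonempty, and so $M \vDash \exists \vec{v}\, \theta$.
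\end{proof}

The following observation will supply the required isomorphism.

\begin{Proposition}\label{Prop : zigzag}
Homomorphically equivalent structures have isomorphic prime powers.
\end{Proposition}

\begin{proof}
Let $f \colon M \to N$ and $g \colon N \to M$ be homomorphisms. The idea is that the direct limit of
\[
M \xrightarrow{f} N \xrightarrow{g} M \xrightarrow{f} N \xrightarrow{g} \cdots
\]
is a prime power of both structures. In detail, let $F$ be the prime filter of nonempty upward closed subsets of $\omega$. Form $M^\omega/F$ and $N^\omega/F$ using, for $n \leq m$, the endomorphisms $(gf)^{m-n}$ and $(fg)^{m-n}$, respectively. Their elements are represented by the sequences $a$ in $M$ and $b$ in $N$, defined from some index onwards, such that
\[
a(n+1) = gf(a(n)) \quad \text{and} \quad b(n+1) = fg(b(n)).
\]
In both prime powers, an atomic formula holds exactly when it holds at all sufficiently large indices. The rules
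\[
\hat{f}(a)(n) \coloneqq f(a(n)) \quad \text{and} \quad \hat{g}(b)(n+1) \coloneqq g(b(n))
\]
turn sequences of either kind into sequences of the other. Since $f$ and $g$ preserve atomic formulas, including equalities, these rules induce homomorphisms between $M^\omega/F$ and $N^\omega/F$. They are mutually inverse because, for all sufficiently large $n$,
\[
\hat{g}(\hat{f}(a))(n+1) = gf(a(n)) = a(n+1) \quad \text{and} \quad \hat{f}(\hat{g}(b))(n+1) = fg(b(n)) = b(n+1). \qedhere
\]
\end{proof}

\section{Positive equivalence}

In this section we prove, in ZFC, the theorem announced in the Introduction.

\begin{PKS}\label{Thm : main}
Two structures are positively equivalent if and only if they have isomorphic prime powers of ultrapowers.
\end{PKS}

We will derive it from a statement that mentions only ultrapowers.

\begin{Theorem}\label{Thm : ultrapowers}
If $M$ and $N$ are positively equivalent, there is an ultrafilter $U$ over a set $I$ such that $M^I/U$ and $N^I/U$ are homomorphically equivalent.
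\end{Theorem}

\begin{proof}[Proof of Theorem \ref{Thm : main}]
By \L o\'s's Theorem and Proposition \ref{Prop : preservation}, a structure is positively equivalent to every prime power of any of its ultrapowers. This gives the implication from right to left. For the other one, apply Proposition \ref{Prop : zigzag} to the ultrapowers given by Theorem \ref{Thm : ultrapowers}.
\end{proof}

It remains to establish Theorem \ref{Thm : ultrapowers}. Think of a game in which the first player picks elements $c_1, \dots, c_n$ of a set $A$, one at a time, and the second replies to each $c_k$ with some $d_k \in A$. We will find a strategy for each player and let the two compete. The strategy of the first player comes from a fact about sets, whose proof occupies the Appendix.

\begin{Proposition}\label{Prop : generic}
For every nonempty set $A$ there are a nonempty set $I$, an enumeration $\langle a_\alpha \mid \alpha < \mu \rangle$ of $A^I$ (possibly with repetitions), and a sequence $\langle b_\alpha \mid \alpha < \mu \rangle$ in $A^I$ such that for all $n \in \omega$ and $\alpha_1 < \dots < \alpha_n < \mu$,
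\begin{equation}\label{Eq : first player}
\exists c_1 \forall d_1 \cdots \exists c_n \forall d_n \ \exists i \in I \ \big( a_{\alpha_k}(i) = c_k \text{ and } b_{\alpha_k}(i) = d_k \text{ for } k = 1, \dots, n \big),
\end{equation}
where the $c_k$ and $d_k$ range over $A$.
\end{Proposition}

The strategy of the second player comes from positive equivalence. As we need homomorphisms in both directions, we play with pairs. Given structures $M$ and $N$, let $A \coloneqq M \times N$. Superscripts $M$ and $N$ will denote the two components of an element of $A$, of a tuple in $A$, or of a function into $A$.

\begin{Definition}
Let $\vec{c}, \vec{d} \in A^n$. We say that $\vec{d}$ \emph{answers} $\vec{c}$ on a formula $\varphi(v_1, \dots, v_n)$ when
\[
M \vDash \varphi(\vec{c}^{\,M}) \text{ implies } N \vDash \varphi(\vec{d}^{\,N}), \quad \text{and} \quad N \vDash \varphi(\vec{c}^{\,N}) \text{ implies } M \vDash \varphi(\vec{d}^{\,M}).
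\]
\end{Definition}

\begin{Proposition}\label{Prop : forth}
If $M$ and $N$ are positively equivalent and $\Delta$ is a finite set of positive formulas with free variables among $v_1, \dots, v_n$, then
\begin{equation}\label{Eq : second player}
\forall c_1 \exists d_1 \cdots \forall c_n \exists d_n \ \big( \vec{d} \text{ answers } \vec{c} \text{ on every member of } \Delta \big),
\end{equation}
where the $c_k$ and $d_k$ range over $A$.
\end{Proposition}

\begin{proof}
We use induction on $n$. For $n = 0$ the statement is positive equivalence. For $n > 0$, the inductive hypothesis applies to the finite set
\[
\Delta' \coloneqq \{ \exists v_n \textstyle\bigwedge \Gamma \mid \Gamma \subseteq \Delta \},
\]
where the empty conjunction is read as $v_n = v_n$. So suppose that $\langle d_1, \dots, d_{n-1} \rangle$ answers $\langle c_1, \dots, c_{n-1} \rangle$ on every member of $\Delta'$, and let $c_n \in A$. We need to find $d_n$. Let $\Gamma$ be the set of members of $\Delta$ that hold of $c_1^M, \dots, c_n^M$ in $M$. Then $\exists v_n \bigwedge \Gamma$ holds of $c_1^M, \dots, c_{n-1}^M$ in $M$ and, consequently, of $d_1^N, \dots, d_{n-1}^N$ in $N$. Take $d_n^N$ to be a witness, and choose $d_n^M$ in the same way with $M$ and $N$ interchanged.
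\end{proof}

We can now put the two strategies together.

\begin{proof}[Proof of Theorem \ref{Thm : ultrapowers}]
Apply Proposition \ref{Prop : generic} to $A = M \times N$ and take a variable $v_\alpha$ for each $\alpha < \mu$. For every atomic formula $\varphi(v_{\alpha_1}, \dots, v_{\alpha_n})$ let
\[
W_\varphi \coloneqq \{ i \in I \mid \langle b_{\alpha_1}(i), \dots, b_{\alpha_n}(i) \rangle \text{ answers } \langle a_{\alpha_1}(i), \dots, a_{\alpha_n}(i) \rangle \text{ on } \varphi \}.
\]
These sets have the finite intersection property. Indeed, let $\Delta$ be a finite set of atomic formulas, and list their variables as $v_{\alpha_1}, \dots, v_{\alpha_n}$ with $\alpha_1 < \dots < \alpha_n$. Choose $c_1, d_1, \dots, c_n, d_n$ in this order, each $c_k$ according to Condition (\ref{Eq : first player}) and each $d_k$ according to Condition (\ref{Eq : second player}). Then $\vec{d}$ answers $\vec{c}$ on every member of $\Delta$, and some $i \in I$ satisfies $a_{\alpha_k}(i) = c_k$ and $b_{\alpha_k}(i) = d_k$ for all $k$. This $i$ belongs to $W_\varphi$ for every $\varphi \in \Delta$.

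Let $U$ be an ultrafilter over $I$ containing all the sets $W_\varphi$. By \L o\'s's Theorem, for every atomic formula $\varphi(v_{\alpha_1}, \dots, v_{\alpha_n})$,
\[
M^I/U \vDash \varphi(a_{\alpha_1}^M/U, \dots, a_{\alpha_n}^M/U) \quad \text{implies} \quad N^I/U \vDash \varphi(b_{\alpha_1}^N/U, \dots, b_{\alpha_n}^N/U).
\]
Moreover, every member of $M^I$ is of the form $a_\alpha^M$. Hence the rule $a_\alpha^M/U \mapsto b_\alpha^N/U$ is a well-defined map $M^I/U \to N^I/U$ (take $\varphi$ to be $v_\alpha = v_\beta$) and a homomorphism. Symmetrically, $a_\alpha^N/U \mapsto b_\alpha^M/U$ is a homomorphism $N^I/U \to M^I/U$.
\end{proof}

\begin{Remark}
If one assumes GCH and quotes the existence of saturated ultrapowers, as \cite{MWY} does, then Propositions \ref{Prop : generic} and \ref{Prop : forth} can be skipped. Let $\lambda$ be an infinite cardinal that bounds the sizes of $M$, $N$, and the language. There is an ultrafilter $U$ over $\lambda$ for which $M^\lambda/U$ and $N^\lambda/U$ are $\lambda^+$-saturated \cite[Thms.\ 6.1.4 and 6.1.8]{CK90}. These ultrapowers are positively equivalent and have size at most $2^\lambda = \lambda^+$. Enumerate either of them in order type at most $\lambda^+$ and map its elements into the other one at a time, preserving all positive formulas. Since positive formulas are closed under $\land$ and $\exists$, the requirements on each new image form a finitely satisfiable set of formulas with at most $\lambda$ parameters, which is realized by saturation. This gives Theorem \ref{Thm : ultrapowers} under GCH.
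\qed
\end{Remark}

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{Prop : generic}]
Fix an infinite cardinal $\kappa \geq |A|$ and let $\lambda \coloneqq 2^{2^\kappa}$ and $\mu \coloneqq 2^\lambda$. A \emph{condition} is a partial function from $\mathcal{P}(\lambda)$ to $A$ whose domain has size at most $\kappa$. Notice that the union of a chain of at most $\kappa$ conditions is a condition. Let $I$ be the set of functions $i \colon \mathcal{P}(\lambda) \to A$ for which there is $s \subseteq \lambda$ with $|s| \leq \kappa$ such that
\[
i(\xi) = i(\xi \cap s) \text{ for every } \xi \subseteq \lambda.
\]
The first claim is the construction of \cite{EK65}.

\begin{Claim}\label{Claim : dense}
We have $|I| \leq \lambda$, and every condition extends to a member of $I$.
\end{Claim}

\begin{proof}[Proof of the Claim]
A member of $I$ is determined by a set $s$ as above and a map $\mathcal{P}(s) \to A$. Hence $|I| \leq \lambda^\kappa \cdot \kappa^{2^\kappa} = \lambda$. Given a condition $p$, form $s$ by picking a point in the symmetric difference of each two distinct members of $\operatorname{dom} p$. Then $|s| \leq \kappa$ and the map $\xi \mapsto \xi \cap s$ is injective on $\operatorname{dom} p$. So there is $t \colon \mathcal{P}(s) \to A$ with $t(\xi \cap s) = p(\xi)$ for all $\xi \in \operatorname{dom} p$. The function $\xi \mapsto t(\xi \cap s)$ belongs to $I$ and extends $p$.
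\end{proof}

In particular, $I \neq \emptyset$ and $|A^I| \leq \kappa^\lambda = \mu$. Fix any enumeration $\langle a_\alpha \mid \alpha < \mu \rangle$ of $A^I$, with repetitions allowed.

We call $Z \subseteq I$ \emph{dense above} a condition $p$ when every condition $q \supseteq p$ extends to a member of $Z$, and \emph{large} when it is dense above some condition. Large sets are nonempty, and $I$ is large by Claim \ref{Claim : dense}.

\begin{Claim}\label{Claim : pigeonhole}
If $Z$ is large and $a \in A^I$, then $Z \cap a^{-1}(c)$ is large for some $c \in A$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Let $Z$ be dense above $p$, write $A = \{ c_\gamma \mid \gamma < \kappa \}$, and suppose that no $Z \cap a^{-1}(c_\gamma)$ is large. We build a chain of conditions $\langle p_\gamma \mid \gamma < \kappa \rangle$ by recursion. As $Z \cap a^{-1}(c_\gamma)$ is not dense above $p \cup \bigcup_{\delta < \gamma} p_\delta$, we can extend this condition to a condition $p_\gamma$ with no extension in $Z \cap a^{-1}(c_\gamma)$. The union of the chain is a condition containing $p$, so it extends to some $i \in Z$. But $a(i) = c_\gamma$ for some $\gamma < \kappa$, contrary to the choice of $p_\gamma$.
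\end{proof}

Next we define the functions $b_\alpha$ by recursion on $\alpha < \mu$. An \emph{$\alpha$-cell} is an intersection of finitely many sets of the forms
\[
a_\beta^{-1}(c) \text{ with } \beta \leq \alpha \text{ and } c \in A, \qquad b_\beta^{-1}(d) \text{ with } \beta < \alpha \text{ and } d \in A.
\]
For each large $\alpha$-cell $Z$ pick a condition $p_Z$ above which $Z$ is dense. There are at most $|\alpha| + \kappa$ such cells, so the union of the domains of the $p_Z$ has size at most $|\alpha| + \kappa < \mu = |\mathcal{P}(\lambda)|$. Choose $\xi_\alpha \in \mathcal{P}(\lambda)$ outside this union and let
\[
b_\alpha(i) \coloneqq i(\xi_\alpha) \text{ for every } i \in I.
\]
Then
\begin{equation}\label{Eq : free choice}
Z \cap b_\alpha^{-1}(d) \text{ is large for every large $\alpha$-cell } Z \text{ and every } d \in A,
\end{equation}
because this set is dense above the condition $p_Z \cup \{ \langle \xi_\alpha, d \rangle \}$.

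Finally, we verify Condition (\ref{Eq : first player}) for $\alpha_1 < \dots < \alpha_n < \mu$. Start with the large set $Z_0 \coloneqq I$. Suppose that $c_j$ and $d_j$ have been chosen for all $j < k$ and that
\[
Z_{k-1} \coloneqq \{ i \in I \mid a_{\alpha_j}(i) = c_j \text{ and } b_{\alpha_j}(i) = d_j \text{ for all } j < k \}
\]
is large. By Claim \ref{Claim : pigeonhole} there is $c_k \in A$ such that $Z_{k-1} \cap a_{\alpha_k}^{-1}(c_k)$ is large. This set is an $\alpha_k$-cell. By Condition (\ref{Eq : free choice}), whichever $d_k \in A$ is chosen, the set
\[
Z_k = Z_{k-1} \cap a_{\alpha_k}^{-1}(c_k) \cap b_{\alpha_k}^{-1}(d_k)
\]
is again large. After $n$ rounds we reach a large, and hence nonempty, set $Z_n$. Any $i \in Z_n$ is as required.
\end{proof}

\end{document}
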